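\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
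\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[A short proof of the decomposition theorem for smoothable varieties]{A short proof of the decomposition theorem for smoothable varieties with trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druel and Guenancia proved that the Beauville--Bogomolov decomposition holds for smoothable projective klt varieties with numerically trivial canonical class which are smooth in codimension two. We give a short derivation of their theorem from the smooth case, without singular K\"ahler--Einstein metrics, holonomy or foliations. The main idea is to record a product decomposition of a variety as a polarized involution of its square, and to specialize that involution.
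\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Up to a finite \'etale cover, a projective manifold with numerically trivial canonical class is a product of an abelian variety, Calabi--Yau manifolds and hyperk\"ahler manifolds. This is the Beauville--Bogomolov theorem \cite{Bea83}. Minimal models of varieties of Kodaira dimension zero are usually singular, so birational geometry needs the same statement for klt varieties. The appropriate singular building blocks were singled out in \cite{GKP16}.

\begin{defn}\label{def:cy}
Let $X$ be a normal projective variety with canonical singularities and $K_X\sim 0$.
\begin{enumerate}
\item $X$ is \emph{irreducible Calabi--Yau} if no quasi-\'etale cover of $X$ carries a non-zero reflexive $p$-form with $0<p<\dim X$.
\item $X$ is \emph{irreducible symplectic} if it has a reflexive $2$-form, symplectic on $X_\reg$, whose pull-back to any quasi-\'etale cover generates the algebra of reflexive forms of that cover.
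\end{enumerate}
\end{defn}

The singular decomposition theorem was obtained by Druel \cite{Dru18} in dimension at most five, by Druel and Guenancia \cite{DG18} for smoothable varieties that are smooth in codimension two, and by H\"oring and Peternell \cite{HP19} for all projective klt varieties. Campana \cite{Cam21} shortened the general proof, and Bakker, Guenancia and Lehn \cite{BGL22} treated the K\"ahler case. The proofs in \cite{DG18,HP19,Cam21} all rest on the singular Ricci-flat metrics of \cite{EGZ09} and on the study of their holonomy in \cite{GGK19}. In addition, \cite{HP19,Cam21} need algebraicity criteria for foliations, while \cite{DG18} uses the convergence theorem of \cite{RZ11}, a relative Albanese morphism and the formal deformation theory of covers.

The purpose of this paper is to prove \cite[Theorem A]{DG18} with none of these tools.

\begin{thma}
Let $X$ be a normal complex projective variety which is klt, smooth in codimension two, and satisfies $K_X\equiv 0$. Assume that $X$ is the fiber over $0$ of a flat projective holomorphic map from a normal analytic space onto the unit disk $\Delta$, whose other fibers are smooth and connected. Then $X$ has a quasi-\'etale cover of the form
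$$A\times Z_1\times\cdots\times Z_r,$$
where $A$ is an abelian variety and each $Z_i$ is irreducible Calabi--Yau or irreducible symplectic. Moreover, the smooth locus of each $Z_i$ is simply-connected.
\end{thma}

We keep the plan of \cite{DG18}: decompose the general fiber, pass to the limit, and show that the limits of the simply-connected factors have no quasi-\'etale covers. Three short arguments carry it out.

The first one produces the splitting. A decomposition $Y=F\times G$ can be recovered from the involution
$$\big((a,b),(a',b')\big)\mapsto\big((a,b'),(a',b)\big)$$
of $Y\times Y$. If $H^1(G,\sO_G)=0$, this involution preserves $L\boxtimes L$ for every polarization $L$ of $Y$. In a family of klt varieties with trivial canonical class, polarized involutions specialize, and therefore so does the decomposition.

The second one identifies the factors. The number of reflexive $p$-forms is constant in the family, so the only real issue is whether the $2$-form on a limit of hyperk\"ahler manifolds can degenerate. The Fujiki relation rules this out. These two arguments do not involve the codimension of the singular locus, and they yield the following statement. Smoothings are understood in the sense of Definition~\ref{def:smoothing}.

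\begin{thmb}
Let $X$ be a projective klt variety with a smoothing $\sX\to C$ such that $K_{\sX_t}\equiv 0$ for all $t\neq 0$. Then $X$ has a quasi-\'etale cover $A\times Z_1\times\cdots\times Z_r$, where $A$ is an abelian variety, and each $Z_i$ has canonical singularities and trivial canonical class and is of one of the following two types.
\begin{enumerate}
\item $Z_i$ has a smoothing by Calabi--Yau manifolds, and $h^0\big(Z_i,\Omega^{[p]}_{Z_i}\big)=0$ for $0<p<\dim Z_i$.
\item $Z_i$ has a smoothing by hyperk\"ahler manifolds, and its algebra of reflexive forms is generated by a $2$-form which is symplectic on the smooth locus.
\end{enumerate}
\end{thmb}

The third argument deals with covers. If $X$ is smooth in codimension two, a general surface section of $X$ is smooth, hence diffeomorphic to a surface section of $\sX_t$. The Lefschetz theorem then gives $\pi_1(X_\reg)\cong\pi_1(\sX_t)$, and Theorem~A follows from Theorem~B.

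\begin{rem}
Theorem~B is modelled on \cite[Theorem B]{DG18}, but it makes no claim on the stability of tangent sheaves, which we do not need. Lemmas~\ref{lem:algebraic} and~\ref{lem:cover}, and the use of the geometric generic fiber, are adapted from \cite{DG18}. We include their proofs, and quote no result of that paper.
\end{rem}

\begin{rem}
Several other ingredients have a history. Surface sections of a degeneration are used in \cite{KLSV18} to control the monodromy on $H^2$. Lemma~\ref{lem:involution} is a case of the Matsusaka--Mumford principle \cite{MM64}, proved by the usual comparison of discrepancies. Describing a product by the operation $((a,b),(a',b'))\mapsto(a,b')$ is classical in universal algebra, where it is called a decomposition operation \cite[\S 4.4]{MMT87}. That canonical limits of hyperk\"ahler manifolds are symplectic is known, see \cite{DG18}, \cite{KLSV18} and \cite[\S 7]{BL22}, and our use of \cite{DJ74} follows Namikawa \cite{Nam01}. Limits of products are studied by other methods in \cite{BHPS13} for stable varieties and in \cite{BGL22} for locally trivial families. We know of no earlier use of the above involution for this purpose.
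\end{rem}

\subsection*{Structure of the paper}
Section~\ref{sec:basic} fixes terminology and states the standard results on which we rely. Sections~\ref{sec:products}, \ref{sec:factors} and~\ref{sec:surface} contain the three arguments just described, and are independent of one another. Theorem~B is proved in Section~\ref{sec:B}, and Theorem~A in Section~\ref{sec:A}. Two examples in Section~\ref{sec:examples} show where the hypotheses are needed.

\section{Notation, conventions, and standard facts}\label{sec:basic}

\subsection{Conventions}
Varieties are complex, reduced and irreducible. For singularities of pairs we follow \cite{KM98}. If $X$ is normal, $\Omega_X^{[p]}$ is the reflexive hull of $\Omega_X^p$, and its sections, the \emph{reflexive forms}, are the regular $p$-forms on the smooth locus $X_\reg$. By a \emph{Calabi--Yau} (resp.\ \emph{hyperk\"ahler}) \emph{manifold} we mean a smooth and simply-connected irreducible Calabi--Yau (resp.\ irreducible symplectic) variety. An abelian variety may be a point.

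\subsection{Quasi-\'etale covers}
A \emph{quasi-\'etale cover} of a normal variety $X$ is a finite surjective morphism from a normal variety to $X$ which is \'etale in codimension one. By purity of the branch locus it is \'etale over $X_\reg$. It is therefore an isomorphism when $X_\reg$ is simply-connected.

\subsection{Smoothings}

\begin{defn}\label{def:smoothing}
A \emph{smoothing} of a normal projective variety $X$ is a flat projective morphism $f\colon\sX\to C$ to a smooth connected affine curve with a marked point $0$, such that $\sX_0\cong X$ and the fibers $\sX_t$, $t\neq 0$, are smooth and connected. We write $C^\circ:=C\setminus\{0\}$ and $\sX^\circ:=f^{-1}(C^\circ)$.
\end{defn}

A \emph{base change} replaces $(C,0)$ with a pointed curve $(C',0')$, along a non-constant morphism $C'\to C$ for which $0'$ is the only point over $0$. Shrinking $C$ is a special case. A base change does not affect $X$. We always shrink $C$ so that $K_C\sim 0$ and the point $0$ is the divisor of a function $z$.

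The total space $\sX$ is a normal variety, because it is flat over a smooth curve with normal connected fibers. The morphism $f$ is smooth along $X_\reg$. Since $X=\operatorname{div}(z)$ is a principal prime divisor, restriction gives an isomorphism of class groups
\begin{equation}\label{eq:cl}
\operatorname{Cl}(\sX)\cong\operatorname{Cl}(\sX^\circ).
\end{equation}

\begin{defn}
A smoothing $\sX\to C$ of $X$ is \emph{$K$-trivial} if $X$ is klt and $K_{\sX^\circ}\sim 0$.
\end{defn}

In that case $K_\sX\sim 0$ by \eqref{eq:cl}. Hence $K_X\sim 0$ by adjunction, and $X$ has canonical singularities.

\begin{lemma}\label{lem:algebraic}
The variety $X$ of Theorem~A has a smoothing in the sense of Definition~\ref{def:smoothing}.
\end{lemma}

\begin{proof}
Over a smaller disk $\Delta'$, the given family embeds in $\bP^N\times\Delta'$ and defines a holomorphic map from $\Delta'$ to the Hilbert scheme of $\bP^N$. So $[X]$ lies in the closure of the Zariski open set $H$ parametrizing smooth connected subschemes. Choose a morphism from a smooth pointed curve $(C,0)$ to the Hilbert scheme sending $0$ to $[X]$ and $C^\circ$ into $H$, and pull back the universal family.
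\end{proof}

\subsection{Standard results}

\begin{fact}[Beauville--Bogomolov, \cite{Bea83}]\label{fact:bb}
A projective manifold $M$ with $K_M\equiv 0$ has a finite \'etale cover which is a product of an abelian variety, Calabi--Yau manifolds and hyperk\"ahler manifolds. In particular the finitely generated group $\pi_1(M)$ is virtually abelian, hence residually finite.
\end{fact}

\begin{fact}[Fujiki, {\cite[Theorem 4.7]{Fuj87}}]\label{fact:fujiki}
If $M$ is a hyperk\"ahler manifold of dimension $2m$, there is a real quadratic form $q$ on $H^2(M,\bR)$ such that $\int_M\beta^{2m}=q(\beta)^m$ for all $\beta$.
\end{fact}

\begin{fact}[Lefschetz theorem, {\cite[Part II, \S 1.2]{GM88}}]\label{fact:lefschetz}
Let $U\subset\bP^N$ be a smooth locally closed subvariety of dimension $n\ge 2$, and let $\Lambda$ be a general linear subspace of codimension $n-2$. Then the pair $(U,U\cap\Lambda)$ is $2$-connected. In particular $\pi_1(U\cap\Lambda)\cong\pi_1(U)$, and $H^2(U,\bR)\to H^2(U\cap\Lambda,\bR)$ is injective.
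\end{fact}

\begin{fact}[{\cite[5.50, 5.51 and 5.20]{KM98}}]\label{fact:plt}
Let $V$ be a normal variety with $K_V$ $\bQ$-Cartier, and let $D$ be a reduced Cartier divisor such that $V\setminus D$ is smooth. The pair $(V,D)$ is plt if and only if $D$ is normal and klt. If this holds, then $(V',\gamma^*D)$ is plt for every quasi-\'etale cover $\gamma\colon V'\to V$.
\end{fact}

\begin{fact}\label{fact:hodge}
Let $Y$ be a projective klt variety, and let $\pi\colon\wt Y\to Y$ be a projective resolution.
\begin{enumerate}
\item Reflexive forms on $Y$ extend to $\wt Y$, that is, $H^0\big(Y,\Omega_Y^{[p]}\big)=H^0\big(\wt Y,\Omega^p_{\wt Y}\big)$ \cite[Theorem 1.4]{GKKP11}.
\item $Y$ has rational singularities \cite[Theorem 5.22]{KM98}. Hence $H^p(Y,\sO_Y)=H^p(\wt Y,\sO_{\wt Y})$, and the maps $H^p(Y,\bC)\to H^p(Y,\sO_Y)$ are onto \cite[Theorem 12.3]{Kol95}.
\item As a consequence of this surjectivity, $h^p(\sY_t,\sO_{\sY_t})$ does not depend on $t\in C$ for any smoothing $\sY\to C$ of $Y$ \cite{DJ74}.
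\item The image of $\pi^*\colon H^2(Y,\bR)\to H^2(\wt Y,\bR)$ is a Hodge substructure \cite[8.2.2]{Del74}.
\end{enumerate}
\end{fact}

\section{Limits of products}\label{sec:products}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:product}
Let $\sY\to C$ be a $K$-trivial smoothing which has a section. Suppose that $\sY^\circ=\sF^\circ\times_{C^\circ}\sG^\circ$, where $\sF^\circ$ and $\sG^\circ$ are smooth and projective over $C^\circ$ with connected fibers, and that $H^1(\sG^\circ_t,\sO_{\sG^\circ_t})=0$ for all $t\neq 0$. Then, after shrinking $C$, the two factors extend to $K$-trivial smoothings $\sF\to C$ and $\sG\to C$ such that $\sY\cong\sF\times_C\sG$.
\end{prop}

We first show that polarized involutions specialize.

\begin{lemma}\label{lem:involution}
Let $\sW\to C$ be a $K$-trivial smoothing of $W$, and let $M$ be an ample Cartier divisor on $\sW$. Let $\tau$ be an involution of $\sW^\circ$ over $C^\circ$ which preserves the linear equivalence class of $M|_{\sW^\circ}$. Then $\tau$ extends to an automorphism of $\sW$.
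\end{lemma}

\begin{proof}
Since $K_\sW+W\sim 0$, there is a rational form $\theta$ of top degree on $\sW$ whose divisor is $-W$. We have $\tau^*\theta=u\theta$ for a unit $u$ on $\sW^\circ$. This unit comes from $C^\circ$, so it is $\tau$-invariant, and $\tau^2=\mathrm{id}$ gives $u=\pm1$.

Let $V$ be a resolution of the closure of the graph of $\tau$ in $\sW\times_C\sW$. The projections $p_1,p_2\colon V\to\sW$ are proper and birational, and $p_1^*\theta=\pm p_2^*\theta$. The order of $p_i^*\theta$ along a $p_i$-exceptional prime divisor is the discrepancy of that divisor with respect to $(\sW,W)$. This pair is plt by Fact~\ref{fact:plt}, so the order is an integer greater than $-1$. Thus the strict transform of $W$ under $p_i$ is the only pole of $p_i^*\theta$. It follows that the strict transforms of $W$ under $p_1$ and $p_2$ coincide. In other words, the birational map $\tau\colon\sW\dashrightarrow\sW$ is an isomorphism in codimension one.

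By \eqref{eq:cl}, the strict transform of $M$ under $\tau$ is linearly equivalent to $M$. As $\sW$ is normal, $\tau$ therefore induces an automorphism of the graded algebra $\bigoplus_{k\ge0}H^0(\sW,\sO_\sW(kM))$. The Proj of this algebra is $\sW$, and the resulting automorphism of $\sW$ extends $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let $Y:=\sY_0$. Let $s$ be the section, and write $s=(a_0,b_0)$ over $C^\circ$. Fix an ample line bundle $\sL$ on $\sY$, and let $\sL_1$ and $\sL_2$ be its restrictions to $\sF^\circ\times b_0$ and $a_0\times\sG^\circ$. By the assumption on $H^1$, the line bundles $\sL$ and $\sL_1\boxtimes\sL_2$ are isomorphic on the geometric generic fiber \cite[Exercise III.12.6]{Har77}, and hence on the generic fiber. After shrinking $C$ we get
\begin{equation}\label{eq:box}
\sL|_{\sY^\circ}\cong\sL_1\boxtimes\sL_2.
\end{equation}

The variety $Y\times Y$ has trivial canonical class and canonical singularities, as one sees on the square of a resolution of $Y$. So $\sW:=\sY\times_C\sY$ is a $K$-trivial smoothing. By \eqref{eq:box}, the involution
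$$\tau\big((a,b),(a',b')\big):=\big((a,b'),(a',b)\big)$$
of $\sW^\circ$ preserves the restriction of the ample line bundle $\sL\boxtimes\sL$. By Lemma~\ref{lem:involution} it extends to $\sW$. Composing with the first projection, we obtain a $C$-morphism
$$\mu\colon\sY\times_C\sY\to\sY\qquad\text{with}\qquad\mu\big((a,b),(a',b')\big)=(a,b')\ \text{ over }C^\circ.$$

Let $\sF$ and $\sG$ be the closures in $\sY$ of $\sF^\circ\times b_0$ and $a_0\times\sG^\circ$, with their reduced structure. They are flat and projective over $C$. The morphisms $y\mapsto\mu(y,s)$ and $y\mapsto\mu(s,y)$ factor through $\sF$ and $\sG$ respectively, because they do so over $C^\circ$. We thus have morphisms
$$\sY\to\sF\times_C\sG,\quad y\mapsto\big(\mu(y,s),\mu(s,y)\big),\qquad\text{and}\qquad\mu\colon\sF\times_C\sG\to\sY.$$
They are inverse to each other over $C^\circ$. Both schemes are separated and flat over $C$, so the two morphisms are inverse to each other everywhere.

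In particular $Y\cong\sF_0\times\sG_0$ as schemes. The projections are faithfully flat, so $\sF_0$ and $\sG_0$ are normal varieties. The open subset $\sF_0\times(\sG_0)_\reg$ of $Y$ is klt, and hence so is $\sF_0$. Restricting $K_{\sY^\circ}\sim0$ to $\sF^\circ\times b_0$ gives $K_{\sF^\circ}\sim0$ after shrinking $C$. Thus $\sF$ is a $K$-trivial smoothing, and the same argument applies to $\sG$.
\end{proof}

\section{Limits of the building blocks}\label{sec:factors}

We now describe the special fiber when the smooth fibers are of one of the three basic types.

\begin{prop}\label{prop:factors}
Let $g\colon\sY\to C$ be a $K$-trivial smoothing of a variety $Y$ of dimension $n$.
\begin{enumerate}
\item If the fibers over $C^\circ$ are Calabi--Yau manifolds, then $h^0\big(Y,\Omega_Y^{[p]}\big)=0$ for $0<p<n$.
\item If they are abelian varieties, then so is $Y$.
\item If they are hyperk\"ahler manifolds, then the algebra of reflexive forms on $Y$ is generated by a $2$-form which is symplectic on $Y_\reg$.
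\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $n>0$. Let $\pi\colon\wt Y\to Y$ be a projective resolution. Items (1)--(3) of Fact~\ref{fact:hodge}, together with Hodge symmetry on $\wt Y$ and on $\sY_t$, give
\begin{equation}\label{eq:forms}
h^0\big(Y,\Omega_Y^{[p]}\big)=h^p(Y,\sO_Y)=h^p(\sY_t,\sO_{\sY_t})=h^0\big(\sY_t,\Omega^p_{\sY_t}\big)
\end{equation}
for all $p$ and all $t\ne0$. This proves (1).

\medskip

In case (2), we have $T_Y\cong\Omega_Y^{[n-1]}$, so the algebraic group $G:=\operatorname{Aut}^0(Y)$ has dimension $h^0(Y,T_Y)=n$ by \eqref{eq:forms}. The variety $Y$ is not uniruled, since $\wt Y$ carries a non-zero $n$-form. So $G$ contains neither $\mathbb G_a$ nor $\mathbb G_m$, and all its linear algebraic subgroups are finite. By Chevalley's structure theorem, $G$ is an abelian variety. The stabilizer $G_y$ of a point $y$ acts faithfully on $\sO_{Y,y}/\mathfrak m_y^k$ for $k\gg0$, so it is linear and hence finite. The orbit of $y$ is then complete of dimension $n$, and $Y\cong G/G_y$ is an abelian variety.

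\medskip

In case (3), write $n=2m$. By \eqref{eq:forms} there is a non-zero reflexive $2$-form $\sigma$ on $Y$. We regard it as a holomorphic form on $\wt Y$; in particular it is closed. It suffices to show that $\sigma^m\neq0$. Indeed, $\sigma^m$ then has no zeros on $Y_\reg$ because $K_Y\sim0$, and the powers of $\sigma$ span all reflexive forms by \eqref{eq:forms}.

The image of $H^2(Y,\bC)$ in $H^2(\wt Y,\bC)$ is a Hodge substructure which maps onto $H^2(\wt Y,\sO_{\wt Y})$, by items (4) and (2) of Fact~\ref{fact:hodge}. It therefore contains $H^{0,2}(\wt Y)$ and $H^{2,0}(\wt Y)$, and there is a class $\alpha\in H^2(Y,\bR)$ with $\pi^*\alpha=[\sigma+\wb\sigma]$. As $g$ is proper, $\alpha$ extends to $g^{-1}(D)$ for a small disk $D\subset C$ around $0$. Embed $\sY$ in $\bP^N\times C$, let $\ell$ be the hyperplane class, and let $\omega$ be the pull-back to $\wt Y$ of the Fubini--Study form representing $\ell$. Fix $t\in D\setminus\{0\}$. The fibers $Y$ and $\sY_t$ are reduced, so their fundamental cycles are homologous in $g^{-1}(D)$. Hence, by Fact~\ref{fact:fujiki}, there are real numbers $a,b,c$ such that
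$$P(u):=\int_{\wt Y}\big(\omega+u(\sigma+\wb\sigma)\big)^{2m}=\int_{\sY_t}(\ell+u\alpha)^{2m}=(a+bu+cu^2)^m\qquad\text{for all }u\in\bR.$$
On the other hand, expanding the first integral and comparing types gives
$$P(u)=\sum_{k=0}^m\frac{(2m)!}{k!\,k!\,(2m-2k)!}\;u^{2k}\int_{\wt Y}\sigma^k\wedge\wb\sigma^{\,k}\wedge\omega^{2m-2k}.$$
The integrals with $k=0$ and $k=1$ are positive, because $\sigma\ne0$ and $\omega$ is semipositive, and positive on a dense open set. The coefficients of $1$, $u$ and $u^2$ now show in turn that $a\neq0$, $b=0$ and $c\neq0$. So $P$ has degree $2m$, and $\sigma^m\neq0$.
\end{proof}

\section{Surface sections and the fundamental group}\label{sec:surface}

The assumption on the codimension of the singular locus is used only through the next result.

\begin{prop}\label{prop:surface}
Let $f\colon\sX\to C$ be a smoothing of a variety $X$ which is smooth in codimension two, and let $t\neq0$.
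\begin{enumerate}
\item We have $\pi_1(X_\reg)\cong\pi_1(\sX_t)$.
\item If $K_X$ is $\bQ$-Cartier and numerically trivial, then $K_{\sX_t}\equiv0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n:=\dim X$. If $n\le2$, then $f$ is smooth and both claims follow from Ehresmann's theorem. Suppose that $n\ge3$. Embed $\sX$ in $\bP^N\times C$, choose a general linear subspace $\Lambda\subset\bP^N$ of codimension $n-2$, and set $\sS:=\sX\cap(\Lambda\times C)$. The singular locus of $X$ has dimension at most $n-3$, so $\Lambda$ misses it. By Bertini's theorem, $\Lambda$ is transverse to $X_\reg$ and to $\sX_t$. Thus $f$ and $f|_\sS$ are both smooth at every point of $\sS_0$ and of $\sS_t$. After removing from $C$ finitely many points other than $0$ and $t$, they are smooth at every point of $\sS$. By Ehresmann's theorem, $\sS\to C$ is then a differentiable fiber bundle over a connected base. Using Fact~\ref{fact:lefschetz} twice, we get
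$$\pi_1(X_\reg)\cong\pi_1(\sS_0)\cong\pi_1(\sS_t)\cong\pi_1(\sX_t).$$

The sheaf $\Omega^n_{\sX/C}$ restricts to a line bundle on $\sS$. Under the assumption of (2), its real Chern class vanishes on $\sS_0$, and hence on $\sS_t$. Since $H^2(\sX_t,\bR)\to H^2(\sS_t,\bR)$ is injective by Fact~\ref{fact:lefschetz}, we conclude that $K_{\sX_t}\equiv0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

To apply Proposition~\ref{prop:product}, we have to extend the Beauville--Bogomolov cover across the special fiber.

\begin{lemma}\label{lem:cover}
Let $\sX\to C$ be a smoothing of a klt variety $X$. Let $\gamma^\circ\colon\sY^\circ\to\sX^\circ$ be a finite \'etale cover such that $\sY^\circ\to C^\circ$ has connected fibers and $K_{\sY^\circ}\sim0$. Then, after a base change, $\sY^\circ$ extends to a $K$-trivial smoothing of a quasi-\'etale cover of $X$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $\gamma^\circ$. Make a base change with ramification index $d!$ at $0$, and then let $\gamma\colon\sY\to\sX$ be the normalization of $\sX$ in $\sY^\circ$. Before the base change, $z$ was a uniformizer along $X$, and all ramification indices over $X$ divided $d!$. So by Abhyankar's lemma \cite[X.3.6]{SGA1}, $\gamma$ is \'etale over the generic point of $X$. Thus $\gamma$ is a quasi-\'etale cover, and the Cartier divisor $Y:=\sY_0=\gamma^*X$ is reduced. It is connected by Zariski's connectedness theorem.

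Pushing forward $K_{\sY^\circ}\sim0$ gives $dK_{\sX^\circ}\sim0$, and so $dK_\sX\sim0$ by \eqref{eq:cl}. In particular $K_\sX$ and $K_\sY=\gamma^*K_\sX$ are $\bQ$-Cartier. Fact~\ref{fact:plt} now shows in turn that $(\sX,X)$ is plt, that $(\sY,Y)$ is plt, and that $Y$ is normal and klt. Hence $\sY\to C$ is a $K$-trivial smoothing of $Y$. Finally, $\gamma$ is \'etale over $\sX_\reg\supset X_\reg$, so $Y\to X$ is a quasi-\'etale cover.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\wb K$ be an algebraic closure of the function field of $C$. Every curve on $\sX_{\wb K}$ specializes to the general closed fiber, so $\sX_{\wb K}$ has numerically trivial canonical class. As $\wb K$ is isomorphic to $\bC$ as an abstract field, Fact~\ref{fact:bb} applies to $\sX_{\wb K}$. The resulting cover and its factors are defined over a finite extension of the function field. So are a point and a volume form on each factor, the group law of the abelian factor, and the symplectic forms of the hyperk\"ahler factors. After a base change we therefore have a finite \'etale cover
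$$\sY^\circ:=\sA^\circ\times_{C^\circ}\sZ_1^\circ\times_{C^\circ}\cdots\times_{C^\circ}\sZ_r^\circ\longrightarrow\sX^\circ,$$
where $\sA^\circ$ is an abelian scheme, and each factor is smooth and projective over $C^\circ$ with connected fibers, has a section, and has trivial canonical class.

The closed fibers of $\sZ_i^\circ$ have the same Hodge numbers as its geometric generic fiber, and they carry a symplectic form if the latter does. Their \'etale fundamental groups are trivial, because the specialization map is surjective \cite[X.2.4]{SGA1}. Their topological fundamental groups are residually finite by Fact~\ref{fact:bb}, hence trivial as well. So the closed fibers of $\sZ_i^\circ$ are all Calabi--Yau manifolds or all hyperk\"ahler manifolds. In particular they satisfy $H^1(\sO)=0$.

By Lemma~\ref{lem:cover}, after a further base change, $\sY^\circ$ extends to a $K$-trivial smoothing $\sY\to C$ of a quasi-\'etale cover $Y$ of $X$. Sections over $C^\circ$ extend to $C$ by properness, so we may apply Proposition~\ref{prop:product} $r$ times, splitting off $\sZ_r^\circ,\dots,\sZ_1^\circ$ one after the other. We obtain $K$-trivial smoothings $\sA,\sZ_1,\dots,\sZ_r$ which extend the factors and satisfy
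$$\sY\cong\sA\times_C\sZ_1\times_C\cdots\times_C\sZ_r.$$
Taking fibers over $0$ gives $Y\cong A\times Z_1\times\cdots\times Z_r$. The factors have the required properties by Proposition~\ref{prop:factors}.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:algebraic}, $X$ has a smoothing $\sX\to C$, and $K_{\sX_t}\equiv0$ for all $t\neq0$ by Proposition~\ref{prop:surface}(2). Let $Y=A\times Z_1\times\cdots\times Z_r\to X$ be the quasi-\'etale cover given by Theorem~B. It is \'etale over $X_\reg$, so $Y$ is smooth in codimension two, and hence so is each $Z_i$. Since $Z_i$ has a smoothing by simply-connected manifolds, Proposition~\ref{prop:surface}(1) shows that $(Z_i)_\reg$ is simply-connected. Every quasi-\'etale cover of $Z_i$ is thus an isomorphism, and the conditions of Definition~\ref{def:cy} only have to be checked on $Z_i$ itself. There they hold by Theorem~B.
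\end{proof}

\section{Examples}\label{sec:examples}

\begin{exmp}[Quadric cone]
Proposition~\ref{prop:product} fails without the assumption on the canonical class. Smooth quadrics $\bP^1\times\bP^1\subset\bP^3$ degenerate to the quadric cone, and after a base change the family is a product over $C^\circ$. The cone has canonical singularities, but it is a singular normal surface and so is not a product of curves.
\end{exmp}

\begin{exmp}[Kummer quartic]
Proposition~\ref{prop:surface}(1) fails if there are singularities in codimension two, as the following example from \cite{DG18} shows. Let $J$ be the Jacobian of a curve of genus two. Then $X=J/\langle\pm1\rangle$ is a quartic surface in $\bP^3$, so it has a $K$-trivial smoothing by K3 surfaces. Its algebra of reflexive forms is that of a K3 surface, in accordance with Proposition~\ref{prop:factors}. However, $J\to X$ is a quasi-\'etale cover, so $\pi_1(X_\reg)$ is infinite and $X$ is not irreducible symplectic.
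\end{exmp}

\begin{thebibliography}{GKKP11}

\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia and C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

\bibitem[BL22]{BL22} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022).

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BHPS13]{BHPS13} B.~Bhatt, W.~Ho, Zs.~Patakfalvi and C.~Schnell, \emph{Moduli of products of stable varieties}, Compos. Math. \textbf{149} (2013).

\bibitem[Cam21]{Cam21} F.~Campana, \emph{The Bogomolov--Beauville--Yau decomposition for klt projective varieties with trivial first Chern class -- without tears}, Bull. Soc. Math. France \textbf{149} (2021).

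\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Dru18]{Dru18} S.~Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. \textbf{211} (2018).

\bibitem[DG18]{DG18} S.~Druel and H.~Guenancia, \emph{A decomposition theorem for smoothable varieties with trivial canonical class}, J. \'Ec. polytech. Math. \textbf{5} (2018), 117--147. We refer to the April 2017 preprint, arXiv:1704.01800.

\bibitem[DJ74]{DJ74} Ph.~Du Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974).

\bibitem[EGZ09]{EGZ09} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Fuj87]{Fuj87} A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987).

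\bibitem[GM88]{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GGK19]{GGK19} D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. \textbf{23} (2019).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs and Th.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and Th.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HP19]{HP19} A.~H\"oring and Th.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019).

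\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[KLSV18]{KLSV18} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MM64]{MM64} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964).

\bibitem[MMT87]{MMT87} R.~McKenzie, G.~McNulty and W.~Taylor, \emph{Algebras, lattices, varieties. Vol.~I}, Wadsworth \& Brooks/Cole, 1987.

\bibitem[Nam01]{Nam01} Y.~Namikawa, \emph{Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001).

\bibitem[RZ11]{RZ11} X.~Rong and Y.~Zhang, \emph{Continuity of extremal transitions and flops for Calabi--Yau manifolds}, J. Differential Geom. \textbf{89} (2011).

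\end{thebibliography}

\end{document}
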